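\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\T}{\intercal}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[From closure to transcendence]{From closure to transcendence:\\ Fredholm determinants beyond the Painlev\'e II hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
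Krajenbrink attached a hierarchy of equations to the Fredholm determinant of the square of a Hankel operator with kernel $A(x+y+s)$, and closed it when $P(\partial)A=xA$ with $P$ an even polynomial. We close it for every polynomial $P$, and with two weights, by using the thinning parameter as a second variable. We then prove that this variable cannot be dispensed with: for every $P$ and every non-zero solution $A$ decaying rapidly at $+\infty$, the determinant on a half-line satisfies an algebraic ordinary differential equation if and only if $P$ is even. In particular, the law of the largest real eigenvalue of the real Ginibre ensemble is characterized by a partial differential equation and has no Painlev\'e representation. The droplet generating function of the Kardar--Parisi--Zhang equation satisfies no algebraic ordinary differential equation either. As a complement, we decide Krajenbrink's uniqueness conjecture for the Zakharov--Shabat system.
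\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Tracy and Widom \cite{TW}, many gap probabilities of random matrices and free fermions have been expressed through Painlev\'e transcendents. Others have resisted. For the largest real eigenvalue of the real Ginibre ensemble, Rider and Sinclair \cite{RS} left open whether there is a Painlev\'e-type formula, or even a characterizing partial differential equation or system of ordinary ones. Baik and Bothner \cite{BB1,BB2} later described this law through an inverse scattering problem. For the Kardar--Parisi--Zhang (KPZ) equation at finite time, Amir, Corwin and Quastel \cite{ACQ} found an integro-differential equation in place of Painlev\'e II.

Krajenbrink \cite{K} placed these examples in one framework. Let $A_s$ be the operator on $L^2(\R_+)$ with kernel $A(x+y+s)$, and let $K_s=A_s^2$. Then $\partial_s\log\Det(I-K_s)=u_0$ belongs to a family of functions obeying
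\begin{equation}\label{hier}
q_p'=q_{p+1}-q_0u_p,\qquad u_p'=-q_0q_p,\qquad p\ge0 .
\end{equation}
To obtain a finite system one needs a further, model-dependent equation, called the closure relation. The models considered here are
\begin{equation}\label{ode}
P(\partial_x)A(x)=xA(x),\qquad P(\lambda)=\sum_{n=0}^m c_n\lambda^n,\qquad m\geq1,\quad c_m\neq0 .
\end{equation}
In \cite[Section 4]{K} the closure relation is derived for even $P$. Odd derivatives, which include the Gaussian of the real Ginibre ensemble and the Pearcey function, are left open.

The even case leads to the Painlev\'e II hierarchy \cite{LMS,CCG}, whose integro-differential version was obtained to all orders in \cite{BCT}. Hermite-type kernels at finite temperature were treated recently in \cite{BCJT}. For general Hankel compositions, Bothner \cite{Bo} gave a rigorous Riemann--Hilbert characterization, and remarked that the hierarchy does not seem to close without further constraints. To our knowledge, when $P$ is not even, neither a closure relation nor an obstruction to one has been established. We provide both. The closure relation is Result~\ref{res:closure}, and it involves a derivative in the thinning parameter. The obstruction is our main theorem.

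An analytic function $f$ on a half-line $(s_0,\infty)$ is \emph{differentially algebraic} if a non-zero polynomial in $s,f,f',\dots,f^{(N)}$ vanishes identically. Equivalently, $\C(f,f',\dots)$ has finite transcendence degree. This class contains the Painlev\'e transcendents and the components of any solution of a finite rational system of ordinary differential equations. It is stable under algebraic operations, differentiation, integration and composition, and under solving algebraic differential equations with coefficients in the class.

\begin{theorem}[Classification]\label{main}
Let $P$ be any complex polynomial of degree $m\ge1$. Let $A\not\equiv0$ be any solution of \eqref{ode} which, with all its derivatives, decays faster than every power at $+\infty$. Let $f$ be one of the functions
\[
q_0,\qquad \Det(I-K_s),\qquad \alpha_1\Det(I-A_s)+\alpha_2\Det(I+A_s),\quad (\alpha_1,\alpha_2)\neq(0,0).
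\]
Then $f$ is differentially algebraic if and only if $P$ is even.
\end{theorem}

The theorem assumes no reality, no bound on $\|A_s\|$ and nothing at $-\infty$. Since $A$ can be multiplied by a constant, it applies to each non-zero value of the thinning parameter separately.

\subsection*{Outline}
Section~\ref{sec:closure} derives the hierarchy and its closure for two weights and arbitrary $P$. Section~\ref{sec:proof} proves Theorem~\ref{main} by combining this closure relation with differential Galois theory. Section~\ref{sec:app} treats the real Ginibre ensemble, fermions at finite temperature and the KPZ equation. Section~\ref{sec:ZS}, which is elementary and independent of the rest, decides the conjecture of \cite[Section 5]{K}. Three lemmas on linear equations are proved in Appendix~\ref{app}.

\section{Fredholm determinants with two weights and their closure relation}\label{sec:closure}

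A \emph{weight} is a bounded non-decreasing function on $\R$ which tends to $0$ at $-\infty$ and whose derivative is a measure with finite moments of all orders. We fix two weights $\sigma,\mu$ and a smooth function $A$ whose derivatives of all orders decay faster than every power at $+\infty$. Unless both weights vanish near $-\infty$, we also require these derivatives to be polynomially bounded at $-\infty$.

Let $H$ be the operator on the whole line with kernel $\kappa A(x+y+s)$, so that $\kappa^2$ is the thinning parameter. The operator $M=\sqrt\sigma H\sqrt\mu$ is Hilbert--Schmidt, and we set
\[
F(s,\kappa)=\Det(I-M^\T M),\qquad \theta=\kappa\,\partial_\kappa ,
\]
where $\T$ is the transpose. The determinants of \cite{K} have $\mu=\mathbf 1_{\R_+}$, and the case of two weights is proposed there as a problem.

\begin{definition}[Conjugated kernels]
We set
\[
Q=\sum_{k\ge0}H(\mu H\sigma H)^k,\qquad U=Q\mu H,\qquad V=H\sigma Q .
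\]
We write $Q_p,U_p,V_p$ for the $p$-th derivatives of these kernels in their first variable, and $\tilde Q_p$ for the $p$-th derivative of $Q$ in its second variable. A prime on a kernel means $\partial_s$.
\end{definition}

The series converge for small $\kappa$. Through $(I-M^\T M)^{-1}$ they continue meromorphically in $\kappa$, with poles only where $F=0$. It therefore suffices to prove identities order by order in $\kappa$.

At each order all the compositions below are defined. Indeed, $H$ maps derivatives of measures with finite moments to smooth functions with the decay and growth required of $A$, and the weights map such functions back to such measures. If both weights vanish near $-\infty$, all the measures involved live on a right half-line and growth at $-\infty$ plays no role.

Let $D$ be differentiation and $X$ multiplication by the variable. For a weight $w$ we have the rules
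\begin{equation}\label{rules}
[\partial_s,H]=DH=-HD,\qquad [\theta,H]=H,\qquad [D^n,w]=\sum_{a+b=n-1}D^aw'D^b .
\end{equation}
The next lemma is a form of the commutator method of \cite{TW,K}.

\begin{lemma}[Intertwining]\label{lem:inter}
If $T_2H=HT_1$ and $T_1H=HT_2$, then
\begin{align*}
T_2Q-QT_1&=Q[T_1,\mu]V+U[T_2,\sigma]Q,\\
[T_2,U]&=Q[T_1,\mu]Q^\T+U[T_2,\sigma]U,\\
[T_1,V]&=V[T_1,\mu]V+Q^\T[T_2,\sigma]Q.
\end{align*}
\end{lemma}

\begin{proof}
Move $T_2$ from left to right through a word $H\mu H\sigma\cdots H$. It changes index at each $H$ and leaves a commutator at each weight. In a word of $Q$, a letter $\mu$ has a word of $Q$ on its left and a word of $V$ on its right. A letter $\sigma$ has a word of $U$ on its left and a word of $Q$ on its right. Summing over words gives the first identity, and the other two are obtained in the same way.
\end{proof}

\begin{result}[Hierarchy and $\tau$-representation]\label{res:hier}
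Wherever $F\ne0$, we have $\partial_s\log F=\int U(x,x)\,\sigma'(\rmd x)$ and, for all $p\geq0$,
\begin{align*}
Q_p'&=Q_{p+1}-U_p\sigma'Q, & U_p'&=-Q_p\mu'Q^\T,\\
\tilde Q_p'&=\tilde Q_{p+1}-Q\mu'V_p^\T, & V_p'&=-\tilde Q_p^\T\sigma'Q .
\end{align*}
\end{result}

\begin{proof}
The first claim follows from $(H\sigma H)'=-H\sigma'H$ and the cyclicity of the trace. For the others, apply Lemma~\ref{lem:inter} with $(T_1,T_2)=(\partial_s,\partial_s-D)$ and with $(T_1,T_2)=(\partial_s-D,\partial_s)$, and differentiate the kernels $p$ times.
\end{proof}

\subsection{The closure relation}
From now on $P=P_e+P_o$ is the decomposition of $P$ into even and odd parts.

\begin{result}[Closure relation for every polynomial]\label{res:closure}
If $A$ solves \eqref{ode}, then the following identity of kernels in $(x,y)$ holds wherever $F\neq0$:
\begin{equation}\label{closure2}
\begin{split}
(x+y+s)Q={}&\sum_{n\text{ even}}c_n\Big[Q_n-\sum_{a+b=n-1}(-1)^aU_a^\T\sigma'Q_b\Big]\\
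&+\sum_{n\text{ odd}}c_n\Big[\theta Q_n+\sum_{a+b=n-1}(-1)^a\big(\tilde Q_a\mu'\,\theta V_b-U_a^\T\sigma'\,\theta Q_b\big)\Big].
\end{split}
\end{equation}
\end{result}

\begin{proof}
Equation \eqref{ode} says that $(X+s)H+HX=P(D)H$. Take
\[
T_1=-X+P_o(D)\theta,\qquad T_2=X+s-P_e(D)-P_o(D)\theta .
\]
By \eqref{rules}, $H$ commutes with $P_e(D)$ and anticommutes with $P_o(D)$. Hence both $T_2H-HT_1$ and $HT_2-T_1H$ are equal to
\[
P(D)H-P_e(D)H-P_o(D)[\theta,H]=0 .
\]
Apply the first identity of Lemma~\ref{lem:inter} to the Dirac mass at $y$, which $\theta$ annihilates. The left side is $(x+y+s)Q-P_e(\partial_x)Q-P_o(\partial_x)\theta Q$. The right side is
\[
Q[P_o(D),\mu]\,\theta V-U[P_e(D),\sigma]Q-U[P_o(D),\sigma]\,\theta Q .
\]
Expand the commutators by \eqref{rules}, and use $QD^a=(-1)^a\tilde Q_a$ and $UD^a=(-1)^aU_a^\T$.
\end{proof}

Together with the equations of Result~\ref{res:hier} for $p<m$, this is a finite system in the variables $(s,\kappa)$. For even $P$, $\mu=\mathbf 1_{\R_+}$ and $y=0$, it is the closure relation of \cite{K}.

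\subsection{The homogeneous case}
Take $\sigma=\mu=\mathbf 1_{\R_+}$, so that $F=\Det(I-\kappa^2K_s)$, $Q=Q^\T$ and $U=V$. The functions $q_p=Q_p(0,0)$ and $u_p=U_p(0,0)$ satisfy \eqref{hier}, and at $\kappa=1$ they are those of the introduction. The closure relation becomes
\begin{equation}\label{closure}
sq_0=\sum_{n\text{ even}}c_n\Big[q_n-\!\!\sum_{a+b=n-1}\!\!(-1)^au_aq_b\Big]
+\sum_{n\text{ odd}}c_n\Big[\theta q_n+\!\!\sum_{a+b=n-1}\!\!(-1)^a(q_a\,\theta u_b-u_a\,\theta q_b)\Big].
\end{equation}
Write $f=\sum_j\kappa^jf^{[j]}$, and call $f^{[j]}$ the coefficient of order $j$. The $q_p$ are odd in $\kappa$. The $u_p$ are even and vanish at $\kappa=0$. Moreover $q_0^{[1]}=A$ and, for odd $j\ge3$,
\begin{equation}\label{chain}
q_0^{[j]}(s)=\int_{\R_+^{j-1}}A(s+x_1)A(s+x_1+x_2)\cdots A(s+x_{j-2}+x_{j-1})A(s+x_{j-1})\,\rmd x .
\end{equation}
With $\partial=\partial_s$, define for odd $j\ge1$
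\[
P_j=P_e+jP_o,\qquad \ell_j=P_j(\partial)-s .
\]
At order $j$, the system \eqref{hier}, \eqref{closure} takes the triangular form
\begin{equation}\label{tri}
q_p^{[j]}=\partial^pq_0^{[j]}+(\cdots),\quad \ell_jq_0^{[j]}=(\cdots)\quad(j\text{ odd}),\qquad\qquad \partial u_p^{[j]}=(\cdots)\quad (j\text{ even}).
\end{equation}
Each $(\cdots)$ is a linear combination of products of at least two coefficients, or derivatives of coefficients, whose orders add up to $j$.

\section{When the hierarchy reduces to an ordinary differential equation}\label{sec:proof}

If $P$ is even, all the operators $\ell_j$ coincide. Otherwise they are all different. We shall show that an algebraic differential equation for $q_0$ would force the solutions of all the $\ell_j$ into a single Picard--Vessiot field, and that no such field exists.

\subsection{Formal series and Galois groups}
Put $t=s^{1/(2m)}$. Let $\mathcal D$ be the algebra of series in $\C((1/t))$ that satisfy a non-zero homogeneous linear differential equation over $\C(t)$. Define
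\[
\cF=\bigoplus_{\omega\in t\C[t]}\cF_\omega,\qquad \cF_\omega=\mathcal D[\log s]\,e^{\omega}.
\]
The \emph{exponents} of $f\in\cF$ are the $\omega$ for which its component in $\cF_\omega$ is non-zero. The ring $\cF$ is a differential domain whose fraction field has constants $\C$, see \cite[Chapter 3]{PS}. The derivation $\partial$ maps each $\cF_\omega$ onto itself, and does so bijectively if $\omega\ne0$. We let $Z_j$ be the kernel of $\ell_j$ in $\cF$, and call the exponents of its elements the exponents of $\ell_j$. They are described in Lemma~\ref{lem:ell}.

We use two classical tools. The first is the multisummation theorem \cite{BBRS}, \cite[Chapter 7]{PS}.
\begin{itemize}
\item[(S)] Every $f\in\mathcal D$ is multisummable in all but finitely many directions. Summation just above the positive axis is a homomorphism $S$ of differential $\C(t)$-algebras from $\mathcal D$ to the germs of analytic functions at $+\infty$, and $Sf$ has asymptotic expansion $f$.
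\end{itemize}
The map $S$ extends to $\cF$ in the obvious way, and the extension is injective by Lemma~\ref{lem:growth}. By Lemma~\ref{lem:ell}, $\dim Z_j=m$ and $\ell_j$ maps $\cF$ onto itself. Induction in \eqref{tri} then shows that all the functions $q_p^{[j]},u_p^{[j]}$ lie in $S(\cF)$. We identify them with elements of $\cF$.

The second tool is Picard--Vessiot theory \cite[Chapters 1 and 2]{PS}. By a \emph{PV field} we mean the differential field $\cE$ generated over $\C(s)$ by a full set of solutions, lying in $\cF$, of a linear differential equation over $\C(s)$.
\begin{itemize}
\item[(G1)] The differential automorphisms of $\cE$ over $\C(s)$ form a linear algebraic group $G$. Its Lie algebra $\mathfrak g$ consists of the derivations of $\cE$ that vanish on $\C(s)$ and commute with $\partial$. Restriction to a smaller PV field is surjective, both for $G$ and for $\mathfrak g$.
\item[(G2)] An intermediate differential field is the fixed field of the subgroup that fixes it pointwise.
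\item[(G3)] If the differential module of an operator $L$ over $\C(s)$ is a quotient of a finite-dimensional $\partial$-stable $\C(s)$-subspace of $\cE$, then $L$ has a full set of solutions in $\cE$. An operator with a full set of solutions in $\cE$ is irreducible if and only if $G$ acts irreducibly on them.
\end{itemize}
Every character $\chi$ of the additive group $t\C[t]$ acts on $\cF$ by $e^\omega\mapsto\chi(\omega)e^\omega$, and so defines an element of $G$. These elements form Ramis's exponential torus. It follows that $G$-stable subspaces of $\cF\cap\cE$ are graded by exponents, and that equivariant maps between them preserve exponents. It also follows that $\mathfrak g$ is a finite direct sum of subspaces $\mathfrak g_\omega$, where $\mathfrak g_\omega$ shifts exponents by $\omega$.

\subsection{Reduction to the function $q_0$}\label{sec:red}
Among the exponents of $A\in Z_1$, fix one, $E$, whose real part is largest for large $s$. By Lemma~\ref{lem:growth} and the decay of $A$, we have $\re E\to-\infty$. Since $E$ is a polynomial in $s^{1/m}$, this gives $\re E\le-cs^{1/m}$ for some $c>0$ and all large $s$. Therefore $\sup_{x\geq s}|A^{(k)}(x)|$ and $\int_s^\infty|A^{(k)}|$ are both $O(s^{C_k}e^{\re E(s)})$.

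In \eqref{chain}, bound the first factor by its supremum and integrate $x_1,x_2,\dots$ in turn. For every $N$ we obtain $C$ and $s_0$ such that
\begin{equation}\label{bound}
|\partial^kq_0^{[j]}(s)|\le\big(s^Ce^{\re E(s)}\big)^j\qquad(k\le N,\ j\ge1,\ s\ge s_0).
\end{equation}

The vector $(x^{-k/m}A^{(k)}(x+\I y))_{k<m}$ solves a linear system in $y$ of norm $O(x^{1/m})$. By Gronwall's inequality, the decay of $A$ persists in a thin horizontal strip. All the functions in Theorem~\ref{main} are thus analytic for large $s$.

We claim that each of them is differentially algebraic exactly when $q_0$ is, where $\kappa=1$. For $\Det(I-K_s)$ this follows from $\partial^2\log\Det(I-K_s)=-q_0^2$. For the others, the symmetry of the kernels gives $\partial\Tr A_s^n=-\frac n2A_s^n(0,0)$. Hence, as in \cite{FS,K},
\begin{equation}\label{FS}
\partial\log\Det(I\mp A_s)=\tfrac12(u_0\pm q_0).
\end{equation}
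So both determinants are differentially algebraic if $q_0$ is.

Conversely, suppose that $f=\alpha_1\Det(I-A_s)+\alpha_2\Det(I+A_s)$ is differentially algebraic. It is not zero, because $q_0\not\equiv0$. Put $\rho=(\alpha_1\Det(I-A_s)-\alpha_2\Det(I+A_s))/f$. By \eqref{FS},
\[
2\rho'=q_0(1-\rho^2),\qquad 2(f'/f)'=(q_0\rho)'-q_0^2 .
\]
If $\alpha_1\alpha_2=0$, then $\rho=\pm1$ and we have a Riccati equation for $q_0$. Otherwise $\rho$ is not constant, and eliminating $q_0$ gives an equation for $\rho$ in which $\rho''$ has coefficient $2\rho/(1-\rho^2)$. In both cases $q_0$ is differentially algebraic, which proves the claim.

If $P$ is even, \eqref{closure} expresses $q_m$ as a polynomial in $s$ and the $q_p,u_p$ with $p<m$. Then \eqref{hier} becomes a finite polynomial system. This is the known half of Theorem~\ref{main}.

\emph{For the rest of the section we assume that $P_o\ne0$ and that $\cP(q_0)=0$ at $\kappa=1$, where $\cP$ is a non-zero differential polynomial with coefficients in $\C[s]$. We seek a contradiction.}

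\subsection{From one value of $\kappa$ to all values}
A \emph{formal solution} is a family $q_p\in\kappa\cF[[\kappa^2]]$, $u_p\in\kappa^2\cF[[\kappa^2]]$ that satisfies \eqref{hier} and \eqref{closure}.

\begin{lemma}[A single exponential]\label{lem:one}
There is a formal solution whose coefficients of order $j$ lie in $\cF_{jE}$, such that $B:=q_0^{[1]}\neq0$ and $\cP(q_0)=0$ identically in $\kappa$.
\end{lemma}

\begin{proof}
Let $a(\omega)$ be the coefficient of $s^{1+1/m}$ in $\omega$, and put $\nu(\omega)=\re(a(\omega)/a(E))$. Say that $f\in\cF$ has \emph{level} $j$ if each of its exponents satisfies $\nu(\omega)\le j$, with equality only for $\omega=jE$. Call its component in $\cF_{jE}$ its \emph{top}. Levels add in products, and the top of a product is the product of the tops. Differentiation and multiplication by $s$ preserve levels and commute with taking tops.

By Lemma~\ref{lem:ell}(i), all exponents of all the $\ell_j$ satisfy $|a(\omega)|\le|a(E)|$, and those of $\ell_1$ have distinct values of $a$. So $A$ has level $1$. In \eqref{tri}, the exponents of a solution are those of the right side together with those of the kernel of $\ell_j$ or $\partial$. The latter have $\nu\le1<j$ when $j\geq2$. By induction, $q_p^{[j]}$ and $u_p^{[j]}$ have level $j$. Replacing each of them by its top therefore gives a formal solution, with $B\ne0$.

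Now expand $\cP(q_0)=\sum_{j\geq0}\kappa^j\pi_j$ for the original $q_0$. Then $\pi_j$ has level $j$, and we must show that its top vanishes. By \eqref{bound}, for large $s$ the series converges at $\kappa=1$ and may be differentiated term by term. Its sum is zero. Hence, for each $n$, the function $\sum_{j\le n}\pi_j$ and each of its derivatives is $O(s^Ce^{(n+1)\re E})$ for some $C$. By Lemma~\ref{lem:growth}, $nE$ is not an exponent of this function. It is not an exponent of $\pi_j$ for $j<n$ either, since $\nu(nE)=n$. So the top of $\pi_n$ is zero.
\end{proof}

From now on $q_p,u_p$ denote this formal solution. Consider the elements of $\cF$ that solve a linear equation over $\C(s)$ having a full set of solutions in $\cF$. They form a differential ring. This ring is closed under solving $\partial f=g$ and $\ell_jf=g$: if $L$ is such an equation for $g$, then $L\partial$ and $L\ell_j$ have full sets of solutions in $\cF$, because $\partial$ and $\ell_j$ are onto. By \eqref{tri}, all our coefficients belong to this ring. They therefore lie in the union of a tower of PV fields $\cE_1\subset\cE_2\subset\cdots$. We take $\cE_1$ to be generated by $Z_1$, and $\cE_2$ to contain $u_0^{[2]}$.

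\subsection{Degeneration to a linear system}
We now use the Galois group to add a constant of integration to $u_0$ while preserving the equation $\cP(q_0)=0$. The derivation $\xi$ below plays the role of an alien derivative in the sense of \'Ecalle.

\begin{lemma}[Linear degeneration]\label{lem:lin}
There is a series $y=\sum_{j\text{ odd}}\kappa^jy^{[j]}$, with coefficients in $\cF\cap\bigcup_n\cE_n$ and $y^{[1]}=B$, which is annihilated by a non-zero differential polynomial over $\C[s]$ and satisfies
\begin{equation}\label{lin}
\ell_jy^{[j]}=h(\partial)y^{[j-2]}+\sum_{i\le j-4}h_{ij}(\partial)y^{[i]}\qquad(j\ge3).
\end{equation}
Here $h,h_{ij}\in\C[\lambda]$, with $h\neq0$ and $\deg h=\deg P_o-1$.
\end{lemma}

\begin{proof}
We have $\partial u_0^{[2]}=-B^2$, so $u_0^{[2]}\notin\cE_1$ by Lemma~\ref{lem:anti}. By (G2), the automorphisms of $\cE_2$ over $\cE_1$ act on $u_0^{[2]}$ through a non-trivial algebraic group of translations, that is, through all translations. So there is a derivation $\xi$ as in (G1) with $\xi u_0^{[2]}=1$. We replace $\xi$ by its component in $\mathfrak g_{-2E}$, which has the same property. We then lift it along the tower by (G1), keeping this component at each step. Thus $\xi^k$ sends coefficients of order $j$ into $\cF_{(j-2k)E}$.

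We claim that $\xi^k$ annihilates the coefficients of order $j$ whenever $2k>j$. Argue by induction on $j$. By the Leibniz rule, $\xi^k$ annihilates the terms $(\cdots)$ in \eqref{tri}. For even $j$, it follows that $\xi^ku_p^{[j]}$ is a constant lying in some $\cF_\omega$ with $\omega\neq0$, so it vanishes. For odd $j$, it follows that $\xi^kq_0^{[j]}$ lies in $Z_j\cap\cF_{(j-2k)E}$, which is zero by Lemma~\ref{lem:ell}(iii). Then $\xi^kq_p^{[j]}=0$ as well, and the claim is proved.

Consequently $e^\xi$ is a well-defined homomorphism of differential $\C[s]$-algebras on the algebra generated by the coefficients. The family $e^\xi q_p,e^\xi u_p$ is again a formal solution, and $\cP(e^\xi q_0)=0$. The exponents of $e^\xi q_p$ are among $E,3E,\dots$, and those of $e^\xi u_p$ are among $0,2E,\dots$.

Let $y_p$ be the component of $e^\xi q_p$ with exponent $E$, and put $y=y_0$. Let $v_p$ be the component of $e^\xi u_p$ with exponent $0$. If $\cP_d$ is the homogeneous part of $\cP$ of lowest degree $d$, the component of exponent $dE$ in $\cP(e^\xi q_0)=0$ reads $\cP_d(y)=0$.

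By \eqref{hier}, the $v_p$ are independent of $s$, and
\[
y_n=\partial^ny+\sum_{a+p=n-1}v_p\,\partial^ay .
\]
Write $v_p=e_p\kappa^2+O(\kappa^4)$, so that $e_p=\xi u_p^{[2]}$ and $e_0=1$. For odd $p$, the product $BB^{(p)}$ is the derivative of a quadratic form in $B,B',\dots$, so $u_p^{[2]}$ is such a form. Since $\xi B=0$, we get $e_p=0$ for odd $p$.

The component of exponent $E$ in \eqref{closure} is the same equation with $(q_p,u_p)$ replaced by $(y_p,v_p)$. Put $\Lambda_n=\sum_{a+p=n-1}e_p\partial^a$. We compute the brackets up to linear combinations of $\partial^ay$ and $\partial^a\theta y$ with coefficients in $\kappa^4\C[[\kappa^2]]$. For even $n$ the bracket is
\[
\partial^ny+\kappa^2\Lambda_ny-\kappa^2\Lambda_ny=\partial^ny .
\]
For odd $n$ it is
\[
\big(\partial^n\theta y+\kappa^2\Lambda_n\theta y+2\kappa^2\Lambda_ny\big)+2\kappa^2\Lambda_ny-\kappa^2\Lambda_n\theta y=\partial^n\theta y+4\kappa^2\Lambda_ny .
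\]
This gives \eqref{lin} with $h(\partial)=-4\sum_{n\text{ odd}}c_n\Lambda_n$. Since $e_0=1$, the degree of $h$ is exactly $\deg P_o-1$.
\end{proof}

\begin{lemma}[A single PV field]\label{lem:field}
Some field $\cE$ of the tower contains $Z_j$ for every odd $j$.
\end{lemma}

\begin{proof}
We first show that one field contains all the $y^{[j]}$. Take a non-zero differential polynomial of least degree that annihilates $y$. One of its partial derivatives does not annihilate $y$. Its linearization at $y$ therefore has the form $\kappa^{n}L+O(\kappa^{n+1})$, where $L\ne0$ is a linear differential operator with coefficients in $\cF$. The kernel of $L$ is finite-dimensional, and the spaces $Z_j$ are linearly independent by Lemma~\ref{lem:ell}(iii). Hence there is $j_0>n$ such that $Z_j\cap\ker L=0$ for all $j\ge j_0$.

Let $\cE$ be a field of the tower that contains $y^{[j]}$ for all $j<j_0$. By (G1), any automorphism $g$ of a later field over $\cE$ extends to the whole tower. Suppose that $gy=y+\kappa^jz+O(\kappa^{j+1})$ with $z\ne0$, so that $j\geq j_0$. The series $gy$ satisfies the same equations as $y$. Equation \eqref{lin} gives $\ell_jz=0$. Since $2j>n+j$, the coefficient of $\kappa^{n+j}$ in the algebraic equation gives $Lz=0$. This is impossible. So $gy=y$, and by (G2) all the $y^{[j]}$ lie in $\cE$.

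Next we show that the $y^{[j]}$ are linearly independent over $\C[\partial]$. No non-zero polynomial in $\partial$ annihilates $B$, since $|E'|\to\infty$. Suppose that $y^{[1]},\dots,y^{[j-2]}$ are independent, and put $N_j=\sum_{i\le j}\C[\partial]y^{[i]}$. By \eqref{lin}, $N_j$ is stable under multiplication by $s$, and $N_j/N_{j-2}$ is a quotient of the simple module $M_j$ of Lemma~\ref{lem:ell}(ii). So it is either $M_j$ or zero.

If it is zero, then $y^{[j]}=\sum_{i\le j-2}f_i(\partial)y^{[i]}$ for some polynomials $f_i$. Apply $\ell_j$, using
\[
\ell_jf(\partial)=f(\partial)\ell_i+\big(f'+(j-i)P_of\big)(\partial),
\]
and compare the coefficients of $y^{[j-2]}$ with \eqref{lin}. We find $f_{j-2}'+2P_of_{j-2}=h$. This has no polynomial solution, since $h\ne0$ and $\deg h<\deg P_o$. Thus $N_j/N_{j-2}\cong M_j$, which completes the induction.

Tensoring with $\C(s)$, we see that the differential module of $\ell_j$ is a quotient of the finite-dimensional space $\C(s)N_j\subset\cE$. The lemma follows from (G3).
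\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
Let $\cE$ be as in Lemma~\ref{lem:field}.

Suppose first that $m=1$. Let $\Gamma$ be the group generated by the finitely many exponents of the solutions that generate $\cE$. A character that is trivial on $\Gamma$ acts trivially on $\cE$, so $\Gamma$ contains the exponent of every $\ell_j$. This exponent has leading term $s^2/(2jc_1)$. But the numbers $1/j$, with $j$ odd, lie in no finitely generated subgroup of $\C$. This is a contradiction.

Now let $m\ge2$, and let $\Omega$ be the finite set of $\omega$ with $\mathfrak g_\omega\ne0$. By Lemma~\ref{lem:ell}(ii), $G$ acts on $Z_j$ irreducibly and through a connected group. So $\mathfrak g$ acts irreducibly too. The space $Z_j$ is a sum of $m$ lines with distinct exponents. Hence the difference of any two exponents of $\ell_j$ is a sum of fewer than $m$ elements of $\Omega$, and so lies in a finite set independent of $j$.

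By Lemma~\ref{lem:ell}(i), the sum of the $m$ exponents of $\ell_j$ is a multiple of $s$. Therefore the exponents of all the $\ell_j$ fall into finitely many classes modulo $\C s$. We can then find three values of $j$ for which $\ell_j$ has an exponent $\omega_*+a_js$, with the same $\omega_*$.

For these three values, $P_j(\omega_*'+a_j)=s+o(1)$ and $|\omega_*'|\to\infty$. So $P_j(\lambda+a_j)$ is one and the same polynomial. The three $P_j$ are distinct, so they are three distinct translates of a polynomial of degree at least $2$. Such translates are linearly independent, by a Vandermonde determinant. But every $P_j$ lies in the span of $P_e$ and $P_o$. This contradiction proves Theorem~\ref{main}. \qed

\section{Application to the real Ginibre ensemble and to fermions at finite temperature}\label{sec:app}

\subsection{The largest real eigenvalue}
Let $A(x)=\pi^{-1/2}e^{-x^2}$, which solves \eqref{ode} with $P(\lambda)=-\lambda/2$. The limiting distribution function of the largest real eigenvalue of the real Ginibre ensemble is $F_{\rm Gin}(s)=\Det(I-A_s)$, and $\|A_s\|<1$ for all $s$ \cite{RS,PTZ,BB1}. If each eigenvalue is kept independently with probability $\gamma\in(0,1]$, the law becomes a linear combination of the two determinants $\Det(I\pm\sqrt{\gamma(2-\gamma)}A_s)$ \cite{BB2}.

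\begin{result}[The question of Rider and Sinclair]\label{res:gin}
The functions $q=q_0(s,\kappa)$ and $u=u_0(s,\kappa)$ solve
\begin{equation}\label{gin}
\theta q'+2q\,(s+\theta u)=0,\qquad u'=-q^2 .
\end{equation}
They form the only solution $q=\kappa A+\kappa^3q^{[3]}+\cdots$, $u=\kappa^2u^{[2]}+\kappa^4u^{[4]}+\cdots$ with $q^{[j]}=O(e^{-s^2})$ and $u^{[j]}\to0$ at $+\infty$. These series converge for $|\kappa|\le1$, and
\[
F_{\rm Gin}(s)=\exp\Big(-\frac12\int_s^\infty(u+q)(x,1)\,\rmd x\Big).
\]
Neither $F_{\rm Gin}$ nor any of its thinned versions is differentially algebraic.
\end{result}

\begin{proof}
Equation \eqref{closure} reads $-2sq=\theta q_1+q\,\theta u-u\,\theta q$, and substituting $q_1=q'+qu$ gives \eqref{gin}. Uniqueness follows from \eqref{tri}, because $Z_j$ is spanned by $e^{-s^2/j}$. Convergence follows from $\|A_s\|<1$, and the formula for $F_{\rm Gin}$ from \eqref{FS}. The last statement is Theorem~\ref{main}.
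\end{proof}

\begin{remark}
Eliminating $u$ from \eqref{gin} gives $\partial_s\big(\theta q'/(2q)\big)=\theta(q^2)-1$. In the variables $(s,\log\kappa)$, this is the equation found by Its, Izergin, Korepin and Slavnov \cite{IIKS} for the finite-temperature sine kernel, and studied for general deformed sine kernels by Claeys and Tarricone \cite{CT}.
\end{remark}

\begin{remark}
For the Pearcey function, $A'''=xA$, the closure relation is
\[
sq_0=\theta q_3+q_0\,\theta u_2-q_1\,\theta u_1+q_2\,\theta u_0-u_0\,\theta q_2+u_1\,\theta q_1-u_2\,\theta q_0 .
\]
By Theorem~\ref{main}, there is again no algebraic equation in $s$ alone.
\end{remark}

\subsection{Finite temperature and the KPZ equation}
Let $\mu=\mathbf 1_{\R_+}$, and let $\sigma_\beta(x)=1/(1+e^{-\beta x})$ be the Fermi factor. We now view $K_s$ as the operator on $L^2(\R)$ with kernel $\int_0^\infty A(x+r+s)A(y+r+s)\,\rmd r$. At positive temperature there is no ordinary differential equation even when $P$ is even, and the reason is simpler.

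\begin{result}[Transcendence at finite temperature]\label{res:fermi}
Let $A$ be real, satisfy the assumptions of Section~\ref{sec:closure}, and decay faster than every exponential at $+\infty$. Assume that $K_0\le I$ on $L^2(\R)$, and let $0<\beta<\infty$. If $\Det(I-\sigma_\beta K_s)$ is differentially algebraic, then
\begin{equation}\label{double}
\int_x^\infty A^2\le\exp(-e^{cx})\quad\text{for some $c>0$ and all large $x$.}
\end{equation}
In particular, the determinant is not differentially algebraic if $A\not\equiv0$ solves an equation \eqref{ode}.
\end{result}

\begin{proof}
Let $\{a_i\}$ be the determinantal point process with kernel $K_0$ \cite{So}. Put $Y=\sum_i\epsilon_ie^{\beta a_i}$, where the $\epsilon_i$ are independent standard exponential variables. With $z=e^{-\beta s}$,
\[
\Det(I-\sigma_\beta K_s)=\mathbb E\prod_i(1+ze^{\beta a_i})^{-1}=\mathbb E\,e^{-zY}.
\]
For $n\ge1$, the integral $\int e^{n\beta x}K_0(x,x)\,\rmd x=(n\beta)^{-1}\int e^{n\beta x}A(x)^2\,\rmd x$ is finite. By Hadamard's inequality for the correlation functions, all moments of $Y$ are finite. So $\mathbb E\,e^{-zY}$ is smooth on $[0,\infty)$, with Taylor series $\sum_n(-z)^n\,\mathbb EY^n/n!$ at $0$.

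If the determinant is differentially algebraic, it satisfies an equation that does not involve $s$ explicitly. Since $\partial_s=-\beta z\partial_z$, the Taylor series then satisfies an algebraic differential equation in $z$. Maillet's theorem \cite{Ma} states that the $n$-th coefficient of any such series is $O(n!^\alpha)$ for some $\alpha$. As $Y^n\ge\sum_i\epsilon_i^ne^{n\beta a_i}$, we get $\int e^{n\beta x}A(x)^2\,\rmd x\le n^{Cn}$ for some $C>0$ and all $n\geq2$. Thus $\int_x^\infty A^2\le(n^Ce^{-\beta x})^n$, and the choice $n=\lfloor e^{\beta x/(2C)}\rfloor$ gives \eqref{double}.

All derivatives of $A$ lie in $L^2(\R_+)$. By interpolation on $(x,\infty)$, the bound \eqref{double} forces each of them to decay doubly exponentially. Lemma~\ref{lem:growth} excludes this for a non-zero solution of \eqref{ode}.
\end{proof}

This covers multi-critical fermions of every order at every positive temperature. For $A=\mathrm{Ai}$ and $\beta=T^{1/3}$, the determinant equals $\mathbb E\exp(-e^{h(0,T)+T/12-sT^{1/3}})$, where $h$ is the droplet solution of the KPZ equation \cite{ACQ}, normalized as in \cite[Appendix B]{K}. Hence at no time $0<T<\infty$ can the integro-differential equation of Amir, Corwin and Quastel be replaced by a finite algebraic system of ordinary differential equations.

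\section{The uniqueness conjecture for the Zakharov--Shabat system}\label{sec:ZS}

In this section $A$ is any complex function in $L^1(\R)$. We put $K_s=A_s^*A_s$ on $L^2(\R_+)$ and $r(z)=-\I\int e^{-\I zx}A(x)\,\rmd x$. The Riemann--Hilbert problem at $s$ asks for a $2\times2$ matrix $\mathbf X$ which is analytic off $\R$, continuous up to $\R$ from each side and tends to $\mathbb I$ uniformly at infinity, with
\[
\mathbf X_+=\mathbf X_-\begin{bmatrix}1-|\rho|^2&-\bar\rho\\ \rho&1\end{bmatrix}\ \text{ on }\R,\qquad \rho(z)=r(z)e^{\I sz}.
\]
By Liouville's theorem, a solution has determinant $1$ and is unique. The conjecture in \cite{K} is that the problem is uniquely solvable exactly when $K_s$ defines a determinantal point process. For locally trace class $K_s$, the latter means $\|K_s\|\le1$ \cite{So}.

The sufficiency in part (i) below appears in \cite{K,Bo} under additional smoothness and decay assumptions. The proof uses the classical Gelfand--Levitan--Marchenko reduction.

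\begin{result}[Solvability criterion]\label{res:ZS}
\leavevmode
\begin{itemize}
\item[(i)] The problem at $s$ is solvable if and only if $1$ is not an eigenvalue of $K_s$.
\item[(ii)] It is solvable for every $s>s_0$ if and only if $\|K_{s_0}\|\le1$.
\end{itemize}
\end{result}

\begin{proof}
(i) For a row $(x_1,x_2)$, the jump relation reads $x_{1+}=x_{1-}+\rho x_{2+}$ and $x_{2-}=x_{2+}+\bar\rho x_{1-}$. Put
\[
x_{1-}=\alpha_1+\int_0^\infty f(y)e^{-\I zy}\,\rmd y,\qquad x_{2+}=\alpha_2+\I\int_0^\infty g(y)e^{\I zy}\,\rmd y .
\]
Then $x_{1+}-\alpha_1$ and $x_{2-}-\alpha_2$ are Fourier transforms of functions supported on the required half-lines exactly when
\begin{equation}\label{glm}
f+A_sg=\I\alpha_2A(\cdot+s),\qquad g+A_s^*f=-\alpha_1\bar A(\cdot+s)\qquad\text{on }\R_+ .
\end{equation}
On both $L^1$ and $L^2$, the operator $A_s$ has norm at most $\|A\|_1$, and it is compact by approximation. Any $L^1$ solution of the homogeneous system lies in $L^2$. To see this, split $A$ into a continuous compactly supported part and a part of $L^1$ norm less than $1$, and use a Neumann series.

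If $1$ is not an eigenvalue of $K_s$, the Fredholm alternative therefore solves \eqref{glm} in $L^1$. The choices $(\alpha_1,\alpha_2)=(1,0)$ and $(0,1)$ give the two rows of $\mathbf X$. If $1$ is an eigenvalue, the homogeneous system gives a non-zero row $x$ that satisfies the jump relation, with $x_\pm$ in the Hardy spaces $H^2_\pm$. If a solution $\mathbf X$ existed, then $x_+\mathbf X_+^{-1}=x_-\mathbf X_-^{-1}$ would lie in $H^2_+\cap H^2_-=\{0\}$, a contradiction.

(ii) The norm $\|A_s\|$ is continuous and non-increasing in $s$, and it tends to $0$ at $+\infty$. If $\|A_{s_0}\|>1$, then $\|A_s\|=1$ for some $s>s_0$. By compactness, $1$ is then an eigenvalue of $K_s$.

Conversely, let $\|A_{s_0}\|\le1$, and suppose that $K_sf=f\ne0$ for some $s>s_0$. Extend $f$ by zero and let $f_a=f(\cdot-a)$ for $0\le a\le s-s_0$. Then
\[
\|A_{s_0}f_a\|=\|A_{s_0+a}f\|\ge\|A_sf\|=\|f_a\| .
\]
So $K_{s_0}f_a=f_a$ for all these $a$. The translates $f_a$ are linearly independent, which contradicts compactness.
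\end{proof}

The conjecture is therefore true when it is read for all $s$ at once, or on half-lines as in (ii). At a single $s$ it fails in both directions. Take a real Schwartz function $A$ equal to $ce^{-x}$ on $\R_+$, so that the only non-zero eigenvalue of $K_0$ is $c^2/4$. For $c=2$ the point process exists and the problem at $s=0$ has no solution. For $c=3$ the problem has a unique solution and there is no point process.

\section{Outlook and conclusion}

For the family \eqref{ode}, the hierarchy always closes in the two variables $(s,\kappa)$. In the homogeneous case it reduces to an algebraic equation in $s$ alone exactly when $P$ is even.

Two questions remain open. First, Theorem~\ref{main} does not cover functions $A$ that solve a general linear equation with polynomial coefficients. Second, although the closure relation holds for all weights, we have decided differential algebraicity only for the indicator of $\R_+$ and, under the assumptions of Result~\ref{res:fermi}, for the Fermi factor.

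\appendix
\section{Additional lemmas on linear equations}\label{app}

\begin{lemma}[No cancellation between exponents]\label{lem:growth}
If $\omega$ is an exponent of $f\in\cF$, there are $C$ and $n$ such that $e^{\re\omega(s)}\le s^C\sum_{k<n}|\partial^kSf(s)|$ for large $s$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_n$ be the non-zero components of $f$, with exponents $\omega_1=\omega,\omega_2,\dots,\omega_n$. They are linearly independent over $\C$, so their Wronskian $w$ is a non-zero element of $\cF_{\omega_1+\dots+\omega_n}$. By (S), $|Sw|\ge s^{-C}e^{\re(\omega_1+\dots+\omega_n)}$ for some $C$ and all large $s$. But $w$ is also the Wronskian of $f,f_2,\dots,f_n$. Expand it along the first column, and use $|\partial^kSf_i|\le s^Ce^{\re\omega_i}$ for $k<n$.
\end{proof}

\begin{lemma}[The operators $\ell_j$]\label{lem:ell}
Let $j\geq1$ be odd, and let $c$ be the leading coefficient of $P_j$, so that $c=c_m$ or $c=jc_m$. Let $\lambda_1,\dots,\lambda_m$ be the $m$-th roots of $1/c$.
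\begin{itemize}
\item[(i)] The space $Z_j$ has a basis $z_i=e^{E_i}s^{(1-m)/(2m)}(1+O(s^{-1/m}))$, $1\le i\le m$, free of logarithms. Here $E_i=\varepsilon(\lambda_is^{1/m})$ for a polynomial $\varepsilon$ of degree $m+1$ without constant term, and
\[
E_i'\sim\lambda_is^{1/m},\qquad P_j(E_i')=s+o(1).
\]
The operator $\ell_j$ maps $\cF$ onto itself.
\item[(ii)] The module $M_j=\C[s,\partial]/\C[s,\partial]\ell_j$ is simple. It is free of rank one over $\C[\partial]$ and free of rank $m$ over $\C[s]$. The operator $\ell_j$ is irreducible over $\C(s)$, and its Galois group is connected.
\item[(iii)] If $P_o\neq0$, different operators $\ell_j$ have no exponent in common, and no negative integer multiple of an exponent of $\ell_1$ is an exponent of $\ell_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $z_i$ are the classical saddle-point expansions of $\int e^{s\lambda-W(\lambda)}\rmd\lambda$, where $W'=P_j$. The saddles are the roots $\lambda(s)$ of $P_j(\lambda)=s$. They are obtained by putting $w=\lambda_is^{1/m}$ in a single Laurent series $w+O(1)$. The prefactor is $P_j'(\lambda(s))^{-1/2}$, and $E_i$ consists of the positive powers of $w$ in $s\lambda(s)-W(\lambda(s))$. The derivative of the latter expression is $\lambda(s)$. So $E_i'=\lambda(s)+O(s^{-1-1/m})$, and $P_j(E_i')=s+O(s^{-2/m})$.

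The Wronskian of the $z_i$ is a constant times the exponential of a polynomial, hence a unit of $\cF$. Variation of constants then shows that $\ell_j$ is onto.

(ii) The module $M_j$ is $\C[\lambda]$, with $\partial$ acting as $\lambda$ and $s$ acting as $f\mapsto P_jf-f'$. It is free over $\C[s]$ on $1,\lambda,\dots,\lambda^{m-1}$. A non-zero submodule is an ideal stable under differentiation, so it is all of $\C[\lambda]$. Clearing denominators shows that $\C(s)\otimes M_j$ is simple too, which means that $\ell_j$ is irreducible.

The solutions of $\ell_j$ are entire, so $S$ embeds its PV field in the meromorphic functions on $\C$. There $\C(s)$ is algebraically closed, and hence the Galois group is connected.

(iii) An exponent $\omega$ of $\ell_j$ determines $P_j$, as the only polynomial with $P_j(\omega')=s+o(1)$. This gives the first claim. Now let $\omega$ be an exponent of $\ell_1$. If $-\omega$ were an exponent of $\ell_j$, then $P_j(-\lambda)=P(\lambda)$, that is, $(j+1)P_o=0$. For $k\ge2$, the leading coefficient of $-k\omega$ is larger in modulus than (i) allows.
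\end{proof}

\begin{lemma}[A transcendental antiderivative]\label{lem:anti}
Let $P_o\neq0$ and $0\neq B\in Z_1$. Then $B^2$ has no antiderivative in the PV field $\cE_1$ generated by $Z_1$.
\end{lemma}

\begin{proof}
The Galois group $G$ of $\cE_1$ acts faithfully and irreducibly on $Z_1$, so it is reductive. Let $\mathcal W$ be the span of the orbit of $B^2$. Suppose that $B^2$ has an antiderivative in $\cE_1$. Then the antiderivatives of the elements of $\mathcal W$ form a finite-dimensional representation of $G$, and $\partial$ maps it onto $\mathcal W$. By complete reducibility, this map has an equivariant section $\iota$. There is also an equivariant projection $\pi$ from the span of the products $Z_1\cdot Z_1$ onto $\mathcal W$.

The bilinear map $\Phi(f,g)=\iota\pi(fg)$ on $Z_1$ is equivariant, and $\Phi(B,B)\neq0$. Inverting the Wronskian matrix, we can write it uniquely as
\[
\Phi(f,g)=\sum_{0\le a,b<m}\varphi_{ab}\,f^{(a)}g^{(b)},\qquad\varphi_{ab}\in\cE_1 .
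\]
By equivariance and (G2), the $\varphi_{ab}$ are rational functions. Under $S$, the functions $f$, $g$ and $\Phi(f,g)$ are entire and the Wronskian has no zeros. So the $\varphi_{ab}$ are polynomials.

Let $d\ge0$ be the largest value of $m\deg\varphi_{ab}+a+b$ among the non-zero $\varphi_{ab}$. In the basis of Lemma~\ref{lem:ell}(i),
\[
\Phi(z_i,z_k)/(z_iz_k)=s^{d/m}\big(\psi(\lambda_i,\lambda_k)+o(1)\big).
\]
Here $\psi$ is a non-zero polynomial of total degree at most $d$, and of degree less than $m$ in each variable.

On the other hand, $\partial\Phi(z_i,z_k)=\pi(z_iz_k)$ is a linear combination of the products $z_{i'}z_{k'}$ with exponent $E_i+E_k$. This exponent is non-zero by Lemma~\ref{lem:ell}(iii). Integrating in $\cF_{E_i+E_k}$ gives
\begin{equation}\label{size}
\Phi(z_i,z_k)/(z_iz_k)=O\big(1/(E_i+E_k)'\big).
\end{equation}
If $\lambda_k\neq-\lambda_i$, the right side tends to $0$, so $\psi(\lambda_i,\lambda_k)=0$. Since $\psi$ cannot vanish at all $m^2$ pairs, there is a pair with $\lambda_k=-\lambda_i$ and $\psi(\lambda_i,\lambda_k)\neq0$. Then $\psi(\lambda_i,\cdot)$ is a non-zero polynomial with $m-1$ roots, so $d\ge m-1$.

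For this pair, put $w=\lambda_is^{1/m}$. Then $E_i+E_k=\varepsilon(w)+\varepsilon(-w)$ is a non-zero even polynomial in $w$ without constant term, so its degree is at least $2$. By \eqref{size}, $d\le m-2$. This is a contradiction.
\end{proof}

\end{document}
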